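\documentclass[prx,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{framed}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\vhss}{\texttt{VHSS}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Verifiable Hybrid Secret Sharing With Constantly Many Qubits per Node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many qubits each of $n$ network nodes needs in order to share a secret qubit verifiably, when the dealer and $t$ of the nodes may cheat. The hybrid scheme of Lipinska, Murta, Ribeiro and Wehner uses a memory of $n$ qubits and a workspace of $3n$ qubits per node, and it tolerates at most $(n+1)/6$ cheaters. We give a scheme with a memory of one qubit and a workspace of five qubits per node. It tolerates $0.189\,n$ cheaters with error exponentially small in $n$. More generally, for every $t<n/2$ and error $2^{-r}$, a memory of $m=O(1+\log(n/\Delta)+r/\Delta)$ qubits and a workspace of $m+4$ qubits suffice, where $\Delta=n-2t$. The number of qubits is therefore constant for any fixed fraction of cheaters below one half and $r=O(n)$. For $t\geq n/4$ we prove a lower bound that matches up to a constant factor. The dealer needs five qubits in all cases, and no minority of the nodes learns anything about the secret.
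\end{abstract}

\maketitle

\section{Introduction}

In secret sharing a dealer splits a secret among $n$ nodes so that large groups of nodes can recover it and small groups learn nothing \cite{Shamir}. The scheme is \emph{verifiable} if the nodes can also make sure that the shares determine one secret, even when the dealer and $t$ of the nodes cheat \cite{Chor}. Quantum states can be shared as well \cite{CGL}. Verifiable sharing of quantum states underlies multiparty quantum computation \cite{CGS02,BCGHS} and fast quantum Byzantine agreement \cite{BH}.

Cr\'epeau, Gottesman and Smith \cite{CGS02,Smith} gave a verifiable scheme for $t<n/4$. Ben-Or, Cr\'epeau, Gottesman, Hassidim and Smith \cite{BCGHS} reached every $t<n/2$, which is the limit set by no-cloning. Both schemes encode the secret twice: every node shares its own share again, and so ends up holding $n$ pieces. In \cite{BCGHS} each piece is also authenticated, and its size grows at least linearly with the security parameter $r$. A variant with one level of encoding appears in \cite{Smith}, but it tolerates fewer cheaters.

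Lipinska, Murta, Ribeiro and Wehner \cite{LMRW} asked how few qubits are enough. Their verifiable hybrid secret sharing (\vhss) scheme combines classical shares with a sequential version of \cite{CGS02}. Each node stores $n$ qubits and works with $3n$. The scheme rests on an exact qubit code, and no such code corrects more than $(n+1)/6$ errors \cite{Rains}. Later work carried these savings over to multiparty computation \cite{LRW,MX}, added identifiable abort \cite{CHTZ}, and removed the error probability for a small fraction of cheaters \cite{BNZ}.

Much smaller shares are known when the dealer is trusted. Approximate codes correct any minority of errors \cite{CGS05}. They reach the hashing bound on qubits \cite{LS,MTW}, and they approach $n/2$ errors over alphabets of constant size \cite{BGG}. The stabilizer codes among them rely on a key that the cheaters do not know. This is an obstacle to verifiability, because a cheating dealer who performs the encoding knows the key.

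Here we ask whether verifiability has to cost more qubits than sharing by a trusted dealer. We show that, for keyed stabilizer codes, it costs at most four extra qubits of workspace per node and no extra memory. The codeword is created by measurements that hide the key from all parties, so nobody has to perform the encoding.

\section{Results}\label{sec:results}

We make three contributions. First, we give a protocol that turns keyed stabilizer codes with $m$ qubits per node into a \vhss{} scheme with memory $m$ and workspace $m+4$. Second, we supply codes for which $m=1$ up to $t=0.189\,n$, and for which $m$ is small for every $t<n/2$. Third, we prove that for $t\geq n/4$ no scheme does better by more than a constant factor. Table~\ref{tab:compare} compares these results with earlier ones. Throughout, $\Delta=n-2t$ and logarithms are to base two.

\begin{table}[h]
\caption{Qubits per node for sharing one qubit. The error is exponentially small in $r$, except in the fifth row, where it is $2^{-\Omega(n)}$. In the third and fourth rows $d$ is the distance of the code.}\label{tab:compare}
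\begin{ruledtabular}
\begin{tabular}{llll}
Scheme & Cheaters & Memory & Workspace\\ \hline
Ref.~\cite{CGS02} & $t<n/4$ & $\Omega(n\log n)$ & $\Omega(r^2n\log n)$\\
Ref.~\cite{BCGHS} & $t<n/2$ & $\Omega(nr)$ & $\Omega(nr)$\\
Ref.~\cite{LMRW}, CSS qubit code & $t\leq (d-1)/2$ & $n$ & $3n$\\
This work, any stabilizer qubit code & $t\leq (d-1)/2$ & $1$ & $5$\\
This work & $t\leq 0.189\,n$ & $1$ & $5$\\
This work & $t<n/2$ & $m=O(1+\log\frac n\Delta+\frac r\Delta)$ & $m+4$\\
Lower bound, this work & $n/4\leq t<n/2$ & $\Omega(\log\frac n\Delta+\frac r\Delta)$ & $\Omega(\log\frac n\Delta+\frac r\Delta)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textbf{Parties.} There are $n$ nodes, a dealer $D$ and a reconstructor $R$. We treat $D$ and $R$ as additional parties, although a node may also play either role. The dealer keeps no qubits once the secret is shared, and $R$ takes no part before reconstruction. The network is synchronous and noiseless. It provides a classical broadcast channel and private authenticated classical and quantum channels between all pairs. The \emph{memory} of a node is the number of qubits it stores while waiting for reconstruction. Its \emph{workspace} is the largest total number of qubits it holds at any time.

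\textbf{Adversary.} At most $t<n/2$ nodes cheat, and $D$ may cheat in addition. As in \cite{LMRW}, the set of cheaters is fixed in advance. The cheaters act jointly and have unlimited computing power and quantum memory.

The following is a quantitative form of the definition in \cite{LMRW}.

\begin{definition}[$\{p,t,n\}$-\vhss]\label{def:vhss}
A scheme consists of sharing and verification, which may be interleaved and may end with the rejection of $D$, followed by reconstruction. It has error $\eta$ if the following hold for every set of at most $t$ cheating nodes.
\begin{itemize}
\item Soundness: there is a channel $\Ext$ that acts before reconstruction, on the qubits of the honest nodes and the classical data of the protocol, and outputs a qubit or ``rejected''. For every strategy of the cheaters, replacing the output of an honest $R$ by that of $\Ext$ changes the joint state of the output, the cheaters and any reference system by at most $\eta$ in trace distance.
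\item Completeness: if $D$ and $R$ are honest, the secret reaches $R$ with entanglement fidelity at least $1-\eta$. Rejection counts as failure.
\item Secrecy: if $D$ is honest, the view of any $p$ nodes before reconstruction is within $\eta$ of a state that is independent of the secret.
\end{itemize}
\end{definition}

\subsection{The $\{p,t,n\}$-\vhss{} protocol}

\begin{framed}
\noindent Outline of the protocol (see Protocol 1).

\medskip
\noindent 1. \emph{Verification.} A classical multiparty computation $T$ draws a secret code. The nodes and $D$ measure many random stabilizers of an EPR pair, one half of which is encoded in this code. Nobody learns which operators are measured. One node, the leader, supplies the cat states for these measurements. Then $T$ accepts if the outcomes are consistent. Half of the runs are decoys, which expose anyone who keeps the real runs from being accepted.

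\medskip
\noindent 2. \emph{Sharing.} $D$ teleports the secret into the verified pair and gives the two teleportation bits to $T$.

\medskip
\noindent 3. \emph{Reconstruction.} $R$ collects the shares, obtains the key from $T$ and decodes.
\end{framed}

The protocol has secrecy $p=\lfloor (n-1)/2\rfloor$ and yields the following schemes.
\begin{itemize}
\item Single-qubit shares with a workspace of five qubits, from any $[[n,1,2t+1]]$ stabilizer code, and also for all $t\leq\tau n$ with $\tau<\tau^*\approx0.1893$ (Theorem~\ref{thm:one}).
\item Shares of $O(1+\log(n/\Delta)+r/\Delta)$ qubits for every $t<n/2$ (Theorem~\ref{thm:any}). This is optimal up to a constant factor when $t\geq n/4$ (Theorem~\ref{thm:lower}).
\end{itemize}

Several ingredients come from earlier work. Keeping the keys in a classical multiparty computation, and teleporting the secret only after verification, are ideas of \cite{BCGHS}. Measuring stabilizers with cat states is due to Shor \cite{Shor}. Hidden test runs and dummy qubits are familiar from verifiable blind computation \cite{FK}. Removing a pair of nodes that contains a cheater is the player elimination of \cite{HMP}. The new steps are a measurement that stays hidden and safe when its cat states come from a cheater, and decoys that locate a fault without any additional qubits.

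\subsection{Implications for resource reduction}

The size of a node no longer has to grow with the size of the network. For a fixed fraction of cheaters below one half, a larger network even gives a smaller error with nodes of the same size. The price is paid in rounds and in classical computation, as discussed in Section~\ref{sec:outlook}.

\section{Resource reduction}

The examples below follow from Section~\ref{sec:schemes}. The exact codes are listed in \cite{CRSS}.

\medskip\noindent For small $t$, with one qubit of memory and five of workspace:
\begin{itemize}
\item $\{2,1,5\}$-\vhss, from the $[[5,1,3]]$ code. The smallest example in \cite{LMRW} has 7 nodes with 21 qubits each.
\item $\{5,2,11\}$-\vhss, from the $[[11,1,5]]$ code. The smallest example in \cite{LMRW} for $t=2$ has 18 nodes with 54 qubits each.
\item $\{12,4,25\}$-\vhss, from the $[[25,1,9]]$ code. The smallest example in \cite{LMRW} for $t=4$ has 50 nodes with 150 qubits each.
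\end{itemize}
For large $t$:
\begin{itemize}
\item If $t\leq(1/2-\gamma)n$, then $O(\log(1/\gamma))$ qubits per node give error $2^{-\gamma n}$.
\item If $t=\lfloor(n-1)/2\rfloor$, then $O(r+\log n)$ qubits per node give error $2^{-r}$, and the scheme runs in polynomial time.
\end{itemize}

\section{Methods}

\subsection{Protocol}

We ignore the phases of Pauli errors. We write $\langle g,E\rangle=1$ if the Pauli operators $g$ and $E$ anticommute, and $\langle g,E\rangle=0$ otherwise. For Hermitian $g$ let $\Pi_g^c=(I+(-1)^cg)/2$. Vectors and inner products are over $\F$. The protocol has a repetition parameter $s\geq1$, and we set
\begin{equation}
B=nm+s+1,\qquad M=2n+s+2 .
\end{equation}

\subsubsection{Classical multiparty computation}

\begin{assumption}\label{ass:T}
The parties have access to a trusted \emph{classical} party $T$, which keeps a private state, exchanges private messages with each party and makes public announcements.
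\end{assumption}

This is the setting of \cite{BCGHS}. With a broadcast channel, the $n$ nodes can emulate $T$ with statistical, universally composable security against any $\lfloor(n-1)/2\rfloor$ cheaters \cite{RB,CDN}. Such security carries over to quantum adversaries \cite{Unruh}. The emulation needs no qubits and adds an error that can be made exponentially small. We therefore treat $T$ as ideal. Note that \cite{LMRW} needs only classical verifiable sharing and public coins, whereas we use general classical computation on shared data.

\subsubsection{Keyed codes}

\begin{definition}\label{def:code}
A keyed code on $n$ nodes with share size $m$ is a probability distribution over keys. Each key specifies an $[[nm,1]]$ stabilizer code with stabilizer group $S_0$, and a decoder that maps syndromes to Pauli corrections. The decoder \emph{corrects} $E$ if it maps the syndrome of $E$ into $ES_0$. The code is $(t,\epsilon)$-\emph{robust} if every fixed Pauli error on at most $t$ nodes is corrected with probability at least $1-\epsilon$ over the key. An $(n,t,m,\epsilon)$-\emph{family} consists of a $(t-i,\epsilon)$-robust code on $n-2i$ nodes with share size $m$, for each $i=0,\dots,t$.
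\end{definition}

These are stabilizer versions of the private codes of \cite{LS,BGG}. A family is needed because the protocol keeps a \emph{committee} of nodes, from which it may remove pairs. Each removed pair will contain a cheater. After $i$ removals the committee has $n-2i$ members, at most $t-i$ of whom cheat, and the $i$-th code is used.

The committee members and $D$ are called \emph{participants}. Each member holds $m$ data qubits and $D$ holds one, labelled $0$. Their goal is to prepare
\begin{equation}
\ket\Psi=\tfrac1{\sqrt2}\left(\ket0\ket{\bar0}+\ket1\ket{\bar1}\right)
\end{equation}
up to a Pauli operator known to $T$, which we call the \emph{frame}. The stabilizer group $S$ of $\ket\Psi$ is generated by $S_0$, $X_0\bar X$ and $Z_0\bar Z$, where $\bar X$ and $\bar Z$ are the logical operators.

\subsubsection{Blind measurement of a Pauli operator}

Let $g\propto X^{\gamma^X}Z^{\gamma^Z}$ be a Hermitian Pauli operator on the data, known only to $T$. Each participant uses one \emph{anchor} qubit and $2m$ \emph{control} qubits, which together are its ancillas. There is one control for each of the \emph{slots} $(1,Z),(1,X),\dots,(m,Z),(m,X)$, and the slots are processed in this order. The control of slot $(q,\sigma)$ will apply $\sigma$ to the $q$-th data qubit of its owner. For $q>1$ the controls of $D$ apply nothing.

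Let $u$ be the binary vector indexed by all ancillas that equals $1$ on every anchor, equals the corresponding bit of $\gamma^X$ or $\gamma^Z$ on every control, and is $0$ on the idle controls of $D$. A subscript on a vector denotes its part belonging to a participant or a set of participants.

One committee member $L$ is the leader. It distributes \emph{cat states} $\ket{\mathrm{cat}}\propto\sum_{|a|\text{ even}}\ket a$, with one qubit for each participant. To do so it keeps its own cat qubit, initially $\ket0$. For each other participant it prepares $\ket+$, applies a CNOT from that qubit onto its own, and sends it. Every cat qubit is \emph{padded}: $L$ applies to it a uniformly random Pauli operator chosen by $T$.

\begin{framed}
\noindent Subroutine: blind measurement of $g$.
\begin{enumerate}
\item $T$ draws one bit $\theta_j$ per participant, uniformly subject to $\sum_j\theta_j=\gamma^X\cdot\gamma^Z \bmod 2$. Participant $j$ receives $\theta_j$, prepares its anchor in $\ket+$ and applies $\mathrm{diag}(1,i^{\theta_j})$.
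\item For each slot $(q,\sigma)$:
\begin{enumerate}
\item Every participant prepares a control in $\ket+$.
\item The following \emph{parity round} is repeated $M$ times. $T$ draws a uniformly random vector $w$, supported on the anchors and the current controls, with $w\cdot u=0$. Participant $j$ receives $w_j$. The leader distributes a cat state. Participant $j$ applies a CNOT onto its cat qubit from each ancilla marked by $w_j$, and measures the cat qubit in the $Z$ basis.
\item Every participant applies a controlled-$\sigma$ from its control to its $q$-th data qubit, and measures the control in the $X$ basis.
\end{enumerate}
\item Every participant measures its anchor in the $X$ basis. All outcomes are reported to $T$ alone.
\end{enumerate}
\end{framed}

Missing qubits and reports are replaced by $\ket0$ and $0$. A node holds its data, its anchor, one control and one cat qubit, and the leader needs one qubit more. The workspace is thus $m+4$. The dealer holds four qubits and the secret.

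The pads only flip reports. An $X$ on a cat qubit flips the outcome of that qubit. A $Z$ on the cat qubit of $j$ acts as $Z^{w_j}$ on the ancillas of $j$ and flips their outcomes. $T$ removes these flips, which gives the \emph{corrected} reports.

To see what the subroutine does, suppose that everyone is honest. Let $W$ be the matrix whose rows are the vectors $w$, let $b$ list the sum of the corrected outcomes of each parity round, and let $h$ list the corrected $X$ outcomes. All gates on the ancillas commute with $Z$ on the ancillas, so we may imagine that the parity rounds come first. They project the ancillas onto the basis states $\ket z$ with $Wz=b$. Typically $\ker W=\{0,u\}$, and then two states $\ket y$ and $\ket{y+u}$ survive. Write $z=(z^a,z^X,z^Z)$ for the bits of the anchors and of the active controls. On $\ket z$ the remaining gates apply to the data the operator
\begin{equation}
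V(z)=i^{\sum_j\theta_jz^a_j}\,X^{z^X}Z^{z^Z}.
\end{equation}
By the choice of $\theta$, the operator $i^{\sum_j\theta_j}X^{\gamma^X}Z^{\gamma^Z}$ is Hermitian, so it equals $(-1)^{\lambda_0}g$ for some bit $\lambda_0$. Commuting the factors gives
\begin{equation}\label{eq:lambda}
V(z+u)=(-1)^{\lambda(z)}V(z)\,g,\qquad \lambda(z)=\lambda_0+\theta\cdot z^a+\gamma^X\cdot z^Z .
\end{equation}
The $X$ measurements therefore leave the Kraus operator
\begin{equation}\label{eq:kraus}
V(y)+(-1)^{h\cdot u}V(y+u)\ \propto\ V(y)\,\Pi_g^{c},\qquad c=h\cdot u+\lambda(y).
\end{equation}
This is a measurement of $g$ with outcome $c$, followed by a Pauli operator known to $T$.

\subsubsection{Real runs and decoy runs}

In a \emph{run}, $T$ draws a fresh key and independent uniform elements $g_1,\dots,g_B$ of $S$. The participants reset their data to $\ket0$ and execute the subroutine for $g_1,\dots,g_B$. We call these executions \emph{blocks} and index their quantities by $k$. The bits $\theta_j$ and $w_j$ are the \emph{instructions} of participant $j$.

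Fix the key, the $g_k$ and the instructions. Let $\mathcal A$ be the set of corrected report strings that can occur when everyone is honest. The run is a stabilizer circuit, so $\mathcal A$ is an affine space, and $T$ can compute it in polynomial time \cite{AG}.

\emph{Real run.} $T$ accepts if the corrected reports lie in $\mathcal A$. It then chooses solutions $y_k$ of $W_ky_k=b_k$, computes $c_k$ by Equation~\eqref{eq:kraus}, and sets $P_k=V(y_k)\cdots V(y_1)$, with $P_0=I$. It also chooses a Pauli operator $Q$ with
\begin{equation}\label{eq:Q}
\langle g_k,Q\rangle=c_k+\langle g_k,P_{k-1}\rangle\qquad(k=1,\dots,B).
\end{equation}
The frame is $P_BQ$. If one of these linear systems has no solution, the frame is set to $I$.

\emph{Decoy run.} A \emph{check} is a vector $\kappa$ such that $\kappa\cdot o$ is constant for $o\in\mathcal A$. The checks form a linear space, and $T$ draws one uniformly. Let $o_j$ be the uncorrected report of participant $j$. Pulling the observable $(-1)^{\kappa_j\cdot o_j}$ back through the Clifford circuit of $j$ gives a Pauli operator on the input qubits of $j$. The product of these operators has a definite value on the honest input. That input is a product of cat states and locally prepared qubits, so the factor on each locally prepared qubit has a definite value too. Hence, for an honest $j$, the sign $(-1)^{\kappa_j\cdot o_j}$ is the result of measuring a Hermitian Pauli operator $O_j$, known to $T$, on the cat qubits of $j$.

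In a decoy, $T$ tells $L$ to replace each cat qubit by a uniformly random eigenstate of the corresponding single-qubit factor of $O_j$. Where that factor is the identity, a random $Z$ eigenstate is used. Everything else proceeds as in a real run. Now $T$ can predict $(-1)^{\kappa_j\cdot o_j}$ for each $j$ separately. If the prediction for $j$ is wrong, we speak of a \emph{mismatch} at $j$.

\begin{framed}
\noindent Protocol 1: Verifiable hybrid secret sharing.

\medskip\noindent Input: the secret qubit of $D$, an $(n,t,m,\epsilon)$-family and the parameter $s$.

\medskip\noindent\textbf{VERIFICATION}

\noindent Initially all nodes are on the committee. For $L=1,\dots,n$, if $L$ is still on the committee, it takes a turn as leader. A turn consists of at most $3s$ repetitions of the following steps.
\begin{enumerate}
\item $T$ tosses a fair coin to choose between a real run and a decoy. Only $L$ is told the choice. The run is executed.
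\item If the run is real and $T$ accepts, $T$ announces this and the parties go to Sharing.
\item If the run is a decoy with a mismatch, $T$ announces one participant $j$ with a mismatch, and the turn ends. If $j$ is a node other than $L$, both $j$ and $L$ leave the committee.
\item Unless the run was accepted, its qubits are discarded.
\end{enumerate}
If no run is accepted in any turn, $D$ is rejected.

\medskip\noindent\textbf{SHARING}

\noindent $D$ measures the secret and qubit $0$ in the Bell basis and sends the outcome to $T$. Each committee member stores its $m$ data qubits.

\medskip\noindent\textbf{RECONSTRUCTION}
\begin{enumerate}
\item The committee members send their data qubits to $R$. Then $T$ sends $R$ the key, the frame and the Bell outcome.
\item $R$ undoes the frame on the received qubits, measures the syndrome, applies the correction given by the decoder and extracts the logical qubit.
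\item $R$ applies to this qubit the factor of the frame on qubit $0$ and the teleportation correction.
\end{enumerate}
\end{framed}

\subsection{Security}

We first state two lemmas, which are proved in Appendices~\ref{app:ver} and~\ref{app:decoy}. In a given run, let $C$ be the set of cheating participants and $H$ the set of honest ones.

Consider an accepted run and an honest $R$. The Bell measurement of an honest $D$ commutes with all later operations of the nodes, so we may postpone it. We call the run \emph{good} if the following hold after the frame is undone.
\begin{itemize}
\item[(G1)] $\bar X$ and $\bar Z$ have representatives $\bar X_H\in\bar XS_0$ and $\bar Z_H\in\bar ZS_0$ supported on honest nodes. We fix one choice for each key.
\item[(G2)] The correction that $R$ obtains from the syndrome commutes with $\bar X_H$ and $\bar Z_H$.
\item[(G3)] If $D$ is honest, then $X_0\bar X_H=Z_0\bar Z_H=+1$.
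\end{itemize}
The observables in (G2) and (G3) commute, so being good is a well-defined event.

\begin{lemma}[soundness of a real run]\label{lem:ver}
Suppose that the committee has $n-2i$ members, at most $t-i$ of whom cheat. Whether or not $L$ and $D$ cheat, and whatever the cheaters do during the run and afterwards, the probability that a real run is accepted and not good is at most $\delta=7mB(2^{-s}+\epsilon)$.
\end{lemma}

\begin{lemma}[decoys]\label{lem:decoy}
A mismatch at $j$ occurs only if $L$ or $j$ cheats. If $L$ is honest and the cheaters cause a real run to be rejected with probability $\pi$, then the same strategy causes a mismatch in a decoy with probability at least $\pi/2$.
\end{lemma}

By Lemma~\ref{lem:decoy} every removed pair contains a cheater. Hence the hypothesis of Lemma~\ref{lem:ver} always holds, and the committee always has an honest member. There are at most $3ns$ runs, each with fresh randomness. So the probability that some run is accepted and not good is at most $3ns\delta$. We put
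\begin{equation}\label{eq:eta}
\eta=22\,nms\,(nm+s+1)\,(2^{-s}+\epsilon)\ \geq\ 3ns\delta+n2^{-s}.
\end{equation}

\begin{theorem}[soundness]\label{thm:sound}
Protocol 1 is sound with error $\eta$.
\end{theorem}

\begin{proof}
If $D$ is rejected, $\Ext$ and $R$ both output ``rejected''. Otherwise $\Ext$ undoes the frame on the honest nodes, extracts the qubit whose Pauli operators are $\bar X_H$ and $\bar Z_H$, and applies the corrections of step 3 of Reconstruction. If (G1) fails, it outputs $\ket0$.

Suppose that (G1) holds. The syndrome measurement of $R$ commutes with $\bar X_H$ and $\bar Z_H$. It therefore does not change the joint state of that qubit, the memory of the cheaters and the reference. After the correction, the state lies in the code space, where $\bar X=\bar X_H$ and $\bar Z=\bar Z_H$. So $R$ outputs the same qubit as $\Ext$, up to a Pauli operator that is trivial when (G2) holds. The trace distance is thus at most the probability that the accepted run violates (G1) or (G2), which is at most $3ns\delta$.
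\end{proof}

\begin{theorem}[completeness]\label{thm:complete}
Protocol 1 is complete with error $\eta$.
\end{theorem}

\begin{proof}
Consider a run with an honest leader, conditioned on everything before it. By Lemma~\ref{lem:decoy} it ends in acceptance or in a mismatch with probability at least $\frac12(1-\pi)+\frac12\cdot\frac\pi2\geq\frac14$. A turn of an honest leader therefore passes with neither event with probability at most $(3/4)^{3s}\leq2^{-s}$.

Suppose that an honest $D$ is rejected. Some honest node is still on the committee at the end, and this node has taken a turn. A mismatch in that turn could only have been at a cheating node, and would have removed the leader. So the turn passed with neither event. Hence $D$ is rejected with probability at most $n2^{-s}$.

In a good run, (G2) and (G3) show that qubit $0$ and the logical qubit extracted by $R$ form an EPR pair, up to the known frame. The entanglement fidelity of teleportation equals the overlap of the resource with an EPR pair \cite{HHH}. It is therefore at least $1-n2^{-s}-3ns\delta$.
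\end{proof}

\begin{theorem}[secrecy]\label{thm:secrecy}
If $D$ is honest, the view of any $\lfloor(n-1)/2\rfloor$ nodes before reconstruction is independent of the secret.
\end{theorem}

\begin{proof}
The secret is touched only by the Bell measurement of $D$, which is local. Its outcome goes to $T$, and $T$ sends nothing that depends on it before reconstruction. With an ideal $T$, the joint state of all nodes is therefore independent of the secret. The bound on the number of nodes is the one under which $T$ can be emulated.
\end{proof}

\subsection{Verifiable hybrid schemes}\label{sec:schemes}

By Theorems~\ref{thm:sound}--\ref{thm:secrecy}, every $(n,t,m,\epsilon)$-family gives a $\{\lfloor\frac{n-1}2\rfloor,t,n\}$-\vhss{} scheme with memory $m$, workspace $m+4$ and the error $\eta$ of Equation~\eqref{eq:eta}. It remains to choose the codes. We use one standard fact. For a uniformly random $[[N,N']]$ stabilizer code, a fixed Pauli operator other than the identity has trivial syndrome with probability
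\begin{equation}\label{eq:random}
\frac{2^{N+N'}-1}{4^N-1}\leq2^{N'-N}.
\end{equation}

\subsubsection{Schemes with single-qubit shares}

Let $h_2$ be the binary entropy, and let $\tau^*\approx0.1893$ be the root of $h_2(\tau)+\tau\log3=1$ in $(0,1/2)$. This is the hashing bound \cite{BDSW,LS}.

\begin{theorem}[single-qubit shares]\label{thm:one}
There is a $\{\lfloor\frac{n-1}2\rfloor,t,n\}$-\vhss{} scheme with one qubit of memory and five qubits of workspace per node in each of the following cases.
\begin{itemize}
\item[(a)] An $[[n,1,2t+1]]$ stabilizer code exists. The error is $22ns(n+s+1)2^{-s}$, for any $s$.
\item[(b)] $t\leq\tau n$ for a constant $\tau<\tau^*$. The error is $2^{-\Omega(n)}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) An $[[n,1,d]]$ stabilizer code gives an $[[n-1,1,d-1]]$ stabilizer code \cite[Theorem~6]{CRSS}. Applying this repeatedly gives a family with $\epsilon=0$.

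(b) Let the key be a uniformly random $[[n,1]]$ code. The decoder returns any error of weight at most $t$ with the observed syndrome. There are $\nu(n,t)=\sum_{j\leq t}\binom nj3^j$ such errors in total. By Equation~\eqref{eq:random} and a union bound, the code is $(t,\epsilon)$-robust with
\[
\epsilon=2^{1-n}\nu(n,t)\leq2^{1-n(1-h_2(\tau)-\tau\log3)}.
\]
Two qubits carry seven errors of weight at most one, so $\nu(n,t)\geq7\nu(n-2,t-1)$. The bound $2^{1-n}\nu(n,t)$ therefore decreases when $(n,t)$ is replaced by $(n-2,t-1)$, and we obtain a family. Take $s=n$.
\end{proof}

\subsubsection{Schemes tolerating any minority}

Following \cite{CGS05}, we authenticate each share so that most errors become erasures. We use short tags and let the outer code deal with the few errors that go unnoticed.

\begin{theorem}[any minority]\label{thm:any}
For every $t<n/2$ and $r\geq1$ there is a $\{\lfloor\frac{n-1}2\rfloor,t,n\}$-\vhss{} scheme with error $2^{-r}$, memory $m$ and workspace $m+4$, where
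\[
m=2\left\lceil\log\frac{en}\Delta+\frac{s+2}\Delta\right\rceil=O\!\left(1+\log\frac n\Delta+\frac r\Delta\right)
\]
for a suitable $s=r+O(\log(2nr))$.
\end{theorem}

\begin{proof}
Let $\mu=m/2$. The key consists of a uniformly random outer $[[n\mu,1]]$ code and, for each node, an independent uniformly random inner $[[2\mu,\mu]]$ code that encodes the $\mu$ outer qubits of that node.

Fix an error $E$ on at most $t$ nodes. Let $J$ be the set of nodes with a nontrivial inner syndrome. Let $J'$ be the set of the other nodes on which $E$ acts nontrivially. The decoder first returns each node in $J$ to its inner code space, by a Pauli operator that depends only on the inner code and syndrome. This leaves an error $E'$ on the outer qubits. It is supported on $J\cup J'$ and is independent of the outer code. The decoder then looks for an error with the right outer syndrome that is supported on $J\cup J''$, for some set $J''$ with $|J''|<\Delta$ and $|J\cup J''|\leq t$.

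By Equation~\eqref{eq:random}, each attacked node lies in $J'$ with probability at most $2^{-\mu}$, independently of the others. So $\Pr[|J'|\geq\Delta]\leq(en/\Delta)^\Delta2^{-\mu\Delta}$. If $|J'|<\Delta$, then $E'$ is a candidate. There are at most $(en/\Delta)^\Delta4^{\mu t}$ candidates, and each of the others has the same outer syndrome as $E'$ with probability at most $2^{1-n\mu}$. Altogether
\[
\epsilon\leq3\left(\frac{en}{\Delta}\,2^{-\mu}\right)^{\Delta}\leq2^{-s}.
\]
Removing a pair keeps $\Delta$ fixed and lowers $n$, so we obtain a family.

Now $\eta\leq44nms(nm+s+1)2^{-s}$ and $m=O(s+\log n)$. Hence $s=r+O(\log(2nr))$ gives $\eta\leq2^{-r}$. The asymptotic form of $m$ follows from $(\log n)/\Delta\leq1+\log(n/\Delta)$.
\end{proof}

\subsubsection{Optimality}

The next bound holds for all schemes, including those with an honest dealer, an ideal $T$ and unlimited classical shares. It is proved in Appendix~\ref{app:lower}.

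\begin{theorem}[lower bound]\label{thm:lower}
Suppose that a scheme with $m$ qubits of memory per node is complete with error $2^{-r}$, where $r\geq5$, against $t<n/2$ cheaters. Then $m\geq1$ and
\begin{equation}\label{eq:low1}
2^m>\frac n{\Delta+2\sqrt n}\geq\frac13\sqrt{\frac n\Delta}.
\end{equation}
If $t\geq n/4$, then also
\begin{equation}\label{eq:low2}
m\geq\frac{r-6}{8\Delta}.
\end{equation}
\end{theorem}

Together, Theorems~\ref{thm:any} and~\ref{thm:lower} show that for $n/4\leq t<n/2$ and $r\geq 5$ the smallest possible memory and the smallest possible workspace are both
\[
\Theta\!\left(\log\frac n{n-2t}+\frac r{n-2t}\right).
\]
Some restriction on $t$ is needed in Equation~\eqref{eq:low2}, since exact codes give share sizes independent of $r$. For $m=1$, Equation~\eqref{eq:low1} says that $t<n/4+\sqrt n$.

\section{Outlook}\label{sec:outlook}

We have shown that a qubit can be shared verifiably with nodes whose size does not depend on the size of the network, for any fixed fraction of cheaters below one half. For $t\geq n/4$ the number of qubits per node is now known up to a constant factor. For single-qubit shares, the largest tolerable fraction of cheaters lies between $\tau^*\approx0.1893$ and $1/4$.

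The savings have a cost. A run consumes $2mBM$ cat states one after another, and the cheaters can force up to $3ns$ runs, so the protocol has many more rounds than that of \cite{LMRW}. Sharing and verification take polynomial time for the random codes above, and for any code whose stabilizers are given. The decoders of the random codes, however, use a classical search. In Theorem~\ref{thm:any} this search is polynomial when $\Delta$ is bounded, but it is exponential when $\Delta$ is proportional to $n$. Any efficiently decodable family can be used in their place, and the constructions of \cite{BGG} are natural candidates.

Finally, the reconstructor still collects all the shares. These are at most $nm$ qubits, compared with $n^2$ in \cite{LMRW}. We leave open whether $R$ can also work with $O(m)$ qubits, and how to extend the protocol to noisy devices, adaptive cheaters and composable multiparty computation.

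\appendix

\section{Soundness of a real run}\label{app:ver}

\begin{proof}[Proof of Lemma~\ref{lem:ver}]
We reduce an arbitrary attack to a Pauli fault on the inputs, compute the effect of such a fault, and show that it is unlikely to be harmful.

\medskip\noindent\textbf{The view of the cheaters.}
Let $v$ consist of the instructions of the cheaters and all the pads. There is an honest participant, and $u$ equals $1$ on its anchor. So the part $w_C$ of each vector $w$ is uniform, whatever $g$ is. The same holds for $\theta_C$. Hence $v$ is independent of the key and of $g_1,\dots,g_B$. Given $v$ and the $g_k$, the honest parts $w_H$ are independent, and each is uniform subject to
\begin{equation}\label{eq:wH}
w_H\cdot u_H=w_C\cdot u_C .
\end{equation}

We give $v$ to the cheaters at the start and let them prepare all cat states. This only strengthens them, since they can imitate an honest leader. They now receive nothing further except the verdict of $T$. The event of interest includes acceptance, so we may assume that they always act as they would upon acceptance. They can then produce all their outputs at the start. These outputs are the cat qubits of the honest participants, their own reports, and the data qubits they will hand to $R$. For a cheating $D$ we add a dummy data qubit.

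With measurements deferred, the prescribed action of participant $j$ is a unitary $U_j$, determined by its instructions, followed by a measurement of all its qubits other than the data in the standard basis. Apply $U_j^\dagger$ to the outputs of each cheater $j$, and undo the pads. This shows that the run is equivalent to one without pads in which \emph{everybody follows the protocol}, but the cat states and the ancillas and data of the cheaters start in an arbitrary joint state. That state may be entangled with the memory of the cheaters, and it depends only on $v$.

The states $X^eZ^f\ket{\mathrm{cat}}$ form an orthonormal basis. Here $e$ is a bit, $X^e$ acts on one fixed qubit, and $f$ is a vector modulo the all-ones vector. We choose the representative with $f_H=0$ whenever $f_H$ is constant. For the ancillas of the cheaters we use the basis $Z^\zeta\ket{+\cdots+}$. A \emph{fault} $\xi$ lists $(e,f)$ for every parity round and $\zeta$ for every block. The initial state, which we may take to be pure, is
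\begin{equation}\label{eq:expand}
\sum_\xi\ket\xi\ket{\chi_\xi},
\end{equation}
where $\ket{\chi_\xi}$ describes the data and the memory of the cheaters and depends only on $v$.

\medskip\noindent\textbf{The effect of a fault on one block.}
Fix $\xi$. In a parity round the cat state is proportional to $\sum_a(-1)^{f\cdot a}\ket a$, summed over the strings $a$ of parity $e$. On ancilla state $\ket z$, participant $j$ obtains the outcome $a_j+w_j\cdot z_j$. So the round projects onto $w\cdot z=b+e$, where $b$ is the sum of the outcomes, and it applies $Z^{f_jw_j}$ to the ancillas of each $j$. From now on $e$ and $b$ denote the vectors of these bits for the whole block. Let $\zeta'$ be the sum of $\zeta$ and the vectors $(f_jw_j)_j$ of all rounds of the block.

Let $d$ be the first solution of $Wd=e$, in a fixed order, that is supported on $C$. Put $d=0$ if there is none. Note that $d$ depends only on $v$ and $\xi$. Consider the following condition, in which all vectors and matrices are restricted to one slot, that is, to its $M$ rounds and to the anchors and its controls.
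\begin{itemize}
\item[(S1)] In every slot of every block, the columns of $W$ belonging to $C$ are linearly independent, and no vector $x$ with $x_H\notin\{0,u_H\}$ satisfies $Wx\in\{0,e\}$.
\end{itemize}
Assume (S1), and let $x$ solve $Wx=0$ or $Wx=e$ for the whole block. In every slot $x_H$ equals $0$ or $u_H$. The alternative is the same in all slots, because they share the honest anchors. So $x$ or $x+u$ is supported on $C$, and by linear independence there is at most one such solution for each right-hand side. It follows that $\ker W=\{0,u\}$, and that the solutions of $Wx=e$, if there are any, are $d$ and $d+u$.

Now fix an accepted report string. It can occur in an honest run, to which Equation~\eqref{eq:kraus} applies. Hence the systems $W_ky_k=b_k$ are solvable, and the product of the operators $V(y_k)\Pi_{g_k}^{c_k}$ is nonzero. The states $Q\ket\Psi$, with $Q$ a Pauli operator, are joint eigenvectors of $S$ and span the data space. So Equation~\eqref{eq:Q} is solvable too.

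If this report string has nonzero amplitude under the fault, the ancilla states that survive the parity rounds of a block are $\ket{y+d}$ and $\ket{y+d+u}$, with relative sign $(-1)^{\zeta'\cdot u}$. By Equation~\eqref{eq:lambda}, the Kraus operator of the block is proportional to
\begin{equation}\label{eq:faulty}
V(y)V(d)\,\Pi_g^{c+\varphi},\qquad \varphi=\zeta'\cdot u+\theta\cdot d^a+\gamma^X\cdot d^Z .
\end{equation}

Call a block \emph{quiet} if $f_H=0$ in all its rounds. In a quiet block, $\zeta'$ and $d$ are supported on $C$ and determined by $v$ and $\xi$. Then $\varphi$ is an affine function of $(\gamma^X_C,\gamma^Z_C)$, that is,
\begin{equation}\label{eq:quiet}
\varphi=\langle g,F\rangle+\rho .
\end{equation}
The Pauli operator $F$ is supported on $C$, and both $F$ and the bit $\rho$ are determined by $v$ and $\xi$.

If the block is not quiet, we put $F=I$. Then $f_H$ is not constant in some round, and $\varphi$ contains the term $\sum_{j\in H}f_j\,w_j\cdot u_j$ of that round. Every $u_j$ is nonzero, so by Equation~\eqref{eq:wH} the bits $w_j\cdot u_j$ for $j\in H$ are uniform subject to their sum. Hence $\varphi$ is a uniform bit, even given $v$, the key, all the $g_k$ and all other blocks.

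\medskip\noindent\textbf{The effect on the whole run.}
Let $A_k=V(d_k)\cdots V(d_1)$, with $A_0=I$. Multiply the operators \eqref{eq:faulty} and move all Pauli factors to the left. Using Equation~\eqref{eq:Q}, we obtain
\[
P_BA_B\prod_k\Pi_{g_k}^{\langle g_k,QA_{k-1}\rangle+\varphi_k}.
\]
Whatever the initial data were, after the frame $P_BQ$ is undone they lie in the span of the states $A_BG\ket\Psi$, where $G$ ranges over the Pauli operators with
\begin{equation}\label{eq:G}
\langle g_k,GA_{k-1}\rangle=\varphi_k\qquad(k=1,\dots,B).
\end{equation}
Define $E_k=A_BA_{k-1}F_k$. These $B$ errors are supported on $C$ and determined by $v$ and $\xi$. We add two more conditions.
\begin{itemize}
\item[(S2)] Every solution $G$ of Equation~\eqref{eq:G} lies in $A_{k-1}F_kS$ for some $k$.
\item[(S3)] Condition (G1) holds, and for every $k$ the decoder corrects the part of $E_k$ that acts on the nodes.
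\end{itemize}
For fixed choices of $T$, call $\xi$ \emph{safe} if (S1), (S2) and (S3) hold.

For a safe fault and an accepted report, the data lie in the span of the states $E_k\ket\Psi$. On $E_k\ket\Psi$ the decoder returns an element of $S_0$ times an operator on the cheating nodes. This commutes with $\bar X_H$ and $\bar Z_H$, which gives (G2). If $D$ is honest, $E_k$ commutes with $X_0\bar X_H$ and $Z_0\bar Z_H$, which gives (G3). So a safe fault has zero amplitude on the event ``accepted and not good''.

By linearity, the safe terms of Equation~\eqref{eq:expand} together have zero amplitude on this event. Its probability is therefore at most $\sum_{\xi\text{ unsafe}}\|\chi_\xi\|^2$. Reductions of this kind are standard in quantum sampling arguments \cite{BF}.

\medskip\noindent\textbf{Probability of an unsafe fault.}
The weights $\|\chi_\xi\|^2$ depend only on $v$. The first part of (S1) also depends only on $v$, and we bound its failure probability directly. For the other conditions we fix $v$ and $\xi$ and use the remaining randomness of $T$.

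\emph{Condition (S1).} A slot has at most $2n+2$ coordinates and $M=2n+2+s$ rounds. The columns belonging to $C$ are uniform, so they are dependent with probability at most $2^{-s}$. If $x_H\notin\{0,u_H\}$, then by Equation~\eqref{eq:wH} the vector $Wx$ is uniform. A union bound over $x$ and the two right-hand sides gives $2\cdot2^{-s}$. There are $2mB$ slots, so (S1) fails with probability at most $6mB\,2^{-s}$.

\emph{Condition (S2).} Fix also the key. Fix a Pauli operator $G$ such that $GA_{k-1}F_k\notin S$ for all $k$. In a quiet block, Equation~\eqref{eq:G} reads $\langle g_k,GA_{k-1}F_k\rangle=\rho_k$. The left side is a uniform bit, because $g_k$ is uniform in $S$ and every Pauli operator outside $S$ anticommutes with half of $S$. In any other block the right side $\varphi_k$ is a uniform bit. The blocks are independent, so $G$ is a solution with probability $2^{-B}$. Only the class of $G$ modulo $S$ matters, and there are at most $2^{nm+1}$ classes. So (S2) fails with probability at most $2^{-s}$.

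\emph{Condition (S3).} The key is independent of $v$. By robustness, each $E_k$ fails to be corrected with probability at most $\epsilon$. If (G1) fails, the cleaning lemma \cite{BT} gives a nontrivial logical operator $\Lambda$ supported on the cheating nodes. The decoder corrects at most one of $E$ and $E\Lambda$, so for such a key it fails on at least half of the errors on these nodes. Hence (G1) fails with probability at most $2\epsilon$, and (S3) with probability at most $(B+2)\epsilon$.

The total is $(6mB+1)2^{-s}+(B+2)\epsilon\leq7mB(2^{-s}+\epsilon)$.
\end{proof}

\section{Decoy runs}\label{app:decoy}

\begin{proof}[Proof of Lemma~\ref{lem:decoy}]
If $L$ and $j$ are honest, then $j$ measures $O_j$ on an eigenstate whose eigenvalue $T$ knows. This proves the first claim.

Let $L$ be honest. Imagine that $T$ draws a check $\kappa$ in a real run as well. If the corrected reports are not in $\mathcal A$, they violate a uniformly random check with probability $1/2$. So the check is violated with probability $\pi/2$.

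Fix the key, the $g_k$, the instructions and $\kappa$, none of which depend on the pads. Let $O_C=\bigotimes_{j\in C}O_j$, which acts on the $\ell$ cat qubits sent to the cheaters. In a real run, the padded cat states are an eigenstate of $\bigotimes_jO_j$. Let $\beta=\pm1$ be the product of this eigenvalue and the signs $(-1)^{\kappa_j\cdot o_j}$ of the honest participants. The check is violated exactly when
\begin{equation}\label{eq:lie}
\prod_{j\in C}(-1)^{\kappa_j\cdot o_j}\neq\beta .
\end{equation}
The honest operations act on other qubits, so we may imagine that they come first. Given $\beta$, the qubits sent to the cheaters then lie in the eigenspace $O_C=\beta$. Their pads are uniform and unknown to the cheaters. So the joint state of $\beta$ and these qubits is unchanged if we apply any Pauli operator to the qubits and flip $\beta$ whenever that operator anticommutes with $O_C$. The only state with these two properties is
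\begin{equation}\label{eq:joint}
\sum_{\beta=\pm1}\ket\beta\bra\beta\otimes\frac{I+\beta O_C}{2^{\ell+1}} .
\end{equation}

In a decoy, let $\beta$ be the product of the signs that $T$ predicts for the cheaters. The qubits sent to them form a uniformly random element of a product eigenbasis of $O_C$, with eigenvalue $\beta$. The joint state is again \eqref{eq:joint}.

During the run the cheaters see only these qubits and their instructions. Hence Equation~\eqref{eq:lie} has the same probability in both kinds of run, namely $\pi/2$ on average. In a decoy it implies a mismatch at some cheater.
\end{proof}

\section{The lower bound}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $q=2^m$ and $\eta=2^{-r}$. Let the secret be half of an EPR pair $\ket\Phi$, whose other half is a reference qubit, and let everyone be honest until reconstruction. Let $K$ denote all classical data at that time, including those of $T$. Cheaters may apply a Pauli error to their shares and then follow the protocol. So reconstruction defines one channel $\mathcal D$, acting on the shares and $K$, that restores $\ket\Phi$ with probability at least $1-\eta$ after any Pauli error on at most $t$ nodes.

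\medskip\noindent\textbf{Dependence on $n/\Delta$.}
Apply to each share the symmetric cloner \cite{Werner}
\[
\ket\psi\mapsto\sqrt{\frac q{2q+2}}\,\left(\ket\psi_1\ket{\Phi_q}_{23}+\ket\psi_2\ket{\Phi_q}_{13}\right),
\]
where $\ket{\Phi_q}$ is maximally entangled. Each of the outputs $1$ and $2$ is the input after a depolarizing channel, which applies a nontrivial Pauli error with probability $p_0=(q-1)/(2q)$. Copy $K$ and run $\mathcal D$ on both sets of clones. The projectors onto $\ket\Phi$ for the two resulting qubits have a sum of norm $3/2$. By symmetry, each qubit passes the test with probability at most $3/4$. Hence
\[
(1-\eta)\Pr[\mathrm{Bin}(n,p_0)\leq t]\leq\tfrac34 .
\]
This rules out $q=1$. If $t\geq np_0+\sqrt n$, Cantelli's inequality with variance at most $n/4$ shows that the probability is at least $4/5$. This would force $\eta\geq1/16$, contrary to $r\geq5$. So $t<np_0+\sqrt n$, which is the first inequality in Equation~\eqref{eq:low1}. The second follows from $\Delta+2\sqrt n\leq3\sqrt{n\Delta}$.

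\medskip\noindent\textbf{Dependence on $r$.}
We use a quantitative form of the argument of Knill and Laflamme that correcting errors implies correcting twice as many erasures \cite{KL}; see \cite{EAB} for related statements about approximate codes. The point here is to pay only for the dimension of about $\Delta$ shares.

Let $a=\lceil\Delta/2\rceil=\lceil n/2\rceil-t$. Since $t\geq n/4$, we have $a\leq t$. Let $\ket\Omega$ purify the state of the reference, the shares and $K$, with an environment $\mathcal E$ that contains a copy of $K$. Take any set $U$ of $\lceil n/2\rceil$ nodes, and split it into sets $U_0$, $U_1$, $U_2$ of sizes $t-a$, $a$, $a$.

Let $\mathcal V$ be an isometric extension of the channel that runs $\mathcal D$ with fresh maximally mixed states in place of the shares in $U_0$. It does not act on $U_0$ or $\mathcal E$. Let $\Pi$ project the reference and the output onto $\ket\Phi$. Replacing a share by the maximally mixed state amounts to a random Pauli error, and $|U_0\cup U_1|=|U_0\cup U_2|=t$. So for every Pauli operator $P$ on $U_1$, or on $U_2$,
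\begin{equation}\label{eq:small}
\|(I-\Pi)\mathcal VP\ket\Omega\|\leq\sqrt\eta .
\end{equation}

Let $\sigma$ be a traceless operator on the reference, and let $O$ be an operator on $U$ and $\mathcal E$, both of norm at most one. Expand $O=\sum P_2P_1\otimes O_{P_1P_2}$ over the $q^{4a}$ pairs of Hermitian Pauli operators on $U_1$ and $U_2$. Each $O_{P_1P_2}$ acts on $U_0$ and $\mathcal E$ and has norm at most one. The corresponding term of $\bra\Omega\sigma\otimes O\ket\Omega$ equals
\[
\bra\Omega P_2\mathcal V^\dagger\,(\sigma\otimes O_{P_1P_2})\,\mathcal VP_1\ket\Omega .
\]
Since $\sigma$ is traceless, $\Pi(\sigma\otimes O_{P_1P_2})\Pi=0$. By Equation~\eqref{eq:small} the term is at most $2\sqrt\eta$ in absolute value. Hence
\begin{equation}\label{eq:decouple}
|\bra\Omega\sigma\otimes O\ket\Omega|\leq2q^{4a}\sqrt\eta=:\omega .
\end{equation}

Split the nodes into halves $N_1$ and $N_2$ of size at most $\lceil n/2\rceil$, so that Equation~\eqref{eq:decouple} applies to each. Write $\ket\Omega=\ket0\ket{\alpha_0}+\ket1\ket{\alpha_1}$, where the first factor is the reference. Let $\varrho_0$ and $\varrho_1$ be the reduced operators of $\ket{\alpha_0}$ and $\ket{\alpha_1}$ on $N_1$ and $K$.

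Both operators are block diagonal in $K$, and an observable controlled by $K$ can be controlled by the copy in $\mathcal E$ instead. So Equation~\eqref{eq:decouple} with $\sigma=Z$ gives $\|\varrho_0-\varrho_1\|_1\leq\omega$. By Uhlmann's theorem, $\|\sqrt{\varrho_0}\sqrt{\varrho_1}\|_1$ is the maximum of $|\bra{\alpha_1}O\ket{\alpha_0}|$ over unitaries $O$ on $N_2$ and $\mathcal E$. Equation~\eqref{eq:decouple} with $\sigma=\ket1\bra0$ bounds this by $\omega$ as well. The Powers--St\o rmer inequality $\|\sqrt{\varrho_0}-\sqrt{\varrho_1}\|_2^2\leq\|\varrho_0-\varrho_1\|_1$ \cite{PS} now yields
\[
1=\Tr\varrho_0+\Tr\varrho_1\leq\|\varrho_0-\varrho_1\|_1+2\|\sqrt{\varrho_0}\sqrt{\varrho_1}\|_1\leq3\omega .
\]
Thus $2^r\leq36\,q^{8a}$. Since $a\leq\Delta$, this gives Equation~\eqref{eq:low2}.
\end{proof}

\end{document}
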